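\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}

\title{On the Futaki invariant and the K-stability of complete intersections in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Arezzo and Della Vedova computed the Futaki invariant of a complete intersection for degenerations induced by automorphisms of the ambient manifold. For a family of complete intersections in Grassmannians we extend their formula to enough degenerations to decide K-stability. It follows that the intersection of $s$ general hypersurfaces of degree $d$ in $G(k,N)$, $k\ge2$, is K-stable whenever $5\le sd\le N/(32k)$. We also show that the characteristic number in their formula is non-negative for every ample bundle, and can be negative for a globally generated one.
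\end{abstract}

\section{Introduction}

\noindent A Fano manifold carries a K\"ahler-Einstein metric exactly when it is K-polystable. To apply this criterion one has to control the Futaki invariant of all special degenerations, and most of them are not visible in a given embedding.

\noindent The visible ones were studied by Arezzo and Della Vedova \cite{ADV}. Let $M$ be a Fano $n$-fold with a $\C^\times$-action, and $E$ a linearized bundle of rank $e$ with $(\det E)^q\simeq K_M^{-p}$, $p,q>0$. Let $X$ be the zero locus of $s$ sections of weights $\alpha_1,\dots,\alpha_s$, and assume $\dim X=n-se>0$. For a suitably normalized linearization their main theorem gives
\begin{equation}\label{adv}
F(X)=-CT\sum_{j=1}^s\alpha_j ,
\end{equation}
where $C>0$ and, writing $c_j=c_j(E)$,
$$T=ep(n-se+1)\int_Mc_e^sc_1^{n-se}-(q-ps)\int_Mc_e^{s-1}c_{e-1}c_1^{n-se+1}.$$
They offer \eqref{adv} as evidence that general complete intersections in Grassmannians are K-stable, and they ask about the sign of $T$. Our main result turns the evidence into a proof for intersections of hypersurfaces, in a range which is linear in $N$.

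\begin{thm}\label{main}
Let $k\ge 2$, $s,d\ge1$, and suppose that
$$N\ge 32\,ksd\ \text{ and }\ sd\ge5,\qquad\text{or}\qquad N\ge10\,ksd\ \text{ and }\ k\mid N.$$
Then the intersection of $s$ general hypersurfaces of degree $d$ in $G(k,N)$ is K-semistable. Unless $k=2$, $d=1$ and $s\le2$, it is K-stable, hence K\"ahler-Einstein.
\end{thm}

\noindent Some restriction on small values of $sd$ is needed: for odd $N$, formula \eqref{adv} shows that a smooth hyperplane section of $G(2,N)$ has non-zero Futaki invariant. In $G(2,5)$ the linear sections of codimension one and two are K-unstable \cite{Fu1}, while general Gushel-Mukai manifolds are K-stable \cite{LW}. In projective space, the K-polystability of general Fano complete intersections was recently proved by Campo, DeVleming and Duarte Guerreiro \cite{CDD}. They use cyclic covers, a method going back to \cite{AGP}.

\noindent We replace the cyclic groups by copies of $SL(k)$, and the Fermat equations by sums of powers of disjoint $k\times k$ minors. For the resulting variety we prove a formula of the type \eqref{adv} for \emph{every} invariant divisorial valuation (Proposition \ref{formula}). It has one new term, which measures how far the valuation is from coming from an automorphism of the Grassmannian. The main work is to show that this term controls the other one, with a constant independent of $N$.

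\noindent Our second result answers the question about the sign. In \cite{ADV} the positivity of $T$ is stated for ample $E$ when $X$ is not Fano, and a lower bound is stated for very ample $E$.

\begin{thm}\label{sign}
If $E$ is ample then $T\ge0$, with equality if and only if $M\simeq\PP^n$ and $E\simeq\cO(1)^{\oplus e}$. There is a globally generated $E$, with smooth Fano zero loci, for which $T<0$.
\end{thm}

\noindent Theorem \ref{main} falls short of the statement one would like, which would cover the whole Fano range $sd<N$, unequal degrees, and bundles of higher rank. We do not prove that statement. The constant $32$ is not optimal, but our construction cannot go beyond $sd=N/k$.

\section{Preliminaries}

A \emph{valuation} of a function field over $\C$ will always be trivial or a positive rational multiple of a divisorial valuation ${\rm ord}_D$. This class is closed under restriction to subfields \cite[Lemma 4.1]{BHJ}. For a rational differential form $\eta$ we denote by $w(\eta)$ its valuation as a section of $\Omega^\bullet(\log D)$. Then $w(d\varphi)\ge w(\varphi)$ and $w(\eta\wedge\eta')\ge w(\eta)+w(\eta')$. The number $w(\eta)$ does not decrease under pull-back, and is preserved by generically finite pull-back.

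\begin{defn}
Let $(K,w)$ be a valued field containing $\C$, and $W$ a finite-dimensional complex vector space. Suppose $W\otimes K$ has a non-archimedean norm, written additively and again denoted by $w$, with an orthogonal basis $u_j$. The \emph{mean} of the norm is
$$\bar w(W)=\frac{1}{\dim W}\Big(\sum_j w(u_j)-w\big(\det(u_j)\big)\Big),$$
where the determinant is taken in a basis of $W$.
\end{defn}

The product $\dim W\cdot\bar w(W)$ is additive for subspace and quotient norms. All norms below have discrete values and, by Izumi's inequality, are at bounded distance from the constant norm. So they have an orthogonal basis which is also a basis of $W\otimes\cO_w$. If $K=\C$, a norm is a filtration and $\bar w$ is its average weight.

\begin{defn}
Let $Y$ be a klt Fano variety with $-K_Y=\iota H$, and let $R(Y)=\bigoplus R_m$ be the section ring of the line bundle $H$. A valuation $w_0$ of $\C(Y)$ and a number $c\in\mathbb Q$ define a \emph{homogeneous valuation} of $R(Y)$ by $w(\varphi)=w_0({\rm div}\,\varphi)+cm$ for $\varphi\in R_m$. We set
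$$A(w)=A_Y(w_0)+\iota c,\qquad S(w)=\lim_{m\to\infty}\frac{\bar w(R_m)}m,\qquad\beta(w)=A(w)-\iota S(w),$$
where $A_Y$ is the log discrepancy.
\end{defn}

Equivalently, $A(w)=w(\omega_Y)$, where $\omega_Y$ is the homogeneous volume form of the cone over $Y$. The number $\beta(w)$ does not depend on $c$. When $w_0$ comes from a special test configuration, it is a positive multiple of the Futaki invariant. We use the following known results.

\begin{itemize}
\item[(F1)] $Y$ is K-semistable if and only if $\beta\ge0$ on all valuations \cite{Fu2,Li}. If a reductive group acts, it is enough to test invariant valuations. If $\beta>0$ for all invariant non-trivial $w_0$, then $Y$ is K-polystable \cite[Corollary 4.14]{Zh1}. The same holds for log Fano pairs.
\item[(F2)] If $Y$ is K-polystable and $\beta(w)=0$, then $w$ is the lowest weight valuation of a rational one-parameter group of automorphisms \cite[Theorem 4.1]{BX}.
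\item[(F3)] K-semistability is open in $\mathbb Q$-Gorenstein families \cite{BLX}.
\item[(F4)] Let $\delta_m$ be the infimum of the log canonical thresholds of $m$-basis type divisors of $-K_Y$. If $Y$ is K-semistable, then $\lim\delta_m\ge1$ \cite{BJ}.
\end{itemize}
Rational homogeneous manifolds are K\"ahler-Einstein, hence K-polystable.

\section{The case of an ample bundle}

\begin{proof}[Proof of the first assertion of Theorem \ref{sign}]
If $q\le ps$, then $T>0$ by the positivity of the Chern classes of $E$. Let $q>ps$, and put $B=E^{\oplus s}$, $b=se$. The class $h=(-K_M-\det B)/(n-b+1)$ is ample, and $T$ is a positive multiple of
\begin{equation}\label{Tprime}
T'=\int_M\big(b\,c_b(B)h^{n-b}-c_{b-1}(B)h^{n-b+1}\big).
\end{equation}
Let $\pi:\PP(B)\to M$ be the bundle of rank one quotients and $\xi$ its ample tautological class. Then $-K_{\PP(B)}=b\xi+(n-b+1)\pi^*h$ is ample.

Consider an extremal ray not contracted by $\pi$. The fibres of its contraction are finite over $M$, so they have dimension at most $n$. The length of a ray is at most the dimension of a non-trivial fibre plus one \cite{Wi}. Hence the ray contains a curve $\Gamma$ with $-K\cdot\Gamma\le n+1$. Since $\xi\cdot\Gamma\ge1$, we get $\pi^*h\cdot\Gamma\le1\le\xi\cdot\Gamma$.

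By the cone theorem $\xi-\pi^*h$ is nef, that is, the $\mathbb Q$-twisted bundle $B'=B\langle-h\rangle$ is nef. We have
$$c_b(B)=\sum_j c_j(B')h^{b-j},\qquad c_{b-1}(B)=\sum_j(b-j)c_j(B')h^{b-1-j}.$$
Therefore $T'=\sum_j j\int_Mc_j(B')h^{n-j}$, and every term is non-negative \cite[Theorem 8.2.1]{La}.

If $T'=0$, then $c_1(B')\equiv0$ and $-K_M\equiv(n+1)h$. On any rational curve all the summands of $B$ then have the same degree as $h$, so this degree is at least one. By \cite{CMS}, $M\simeq\PP^n$. The bundle $E(-1)$ is trivial on all lines, hence trivial. The converse is clear.
\end{proof}

The example with $T<0$ is given in Section \ref{examples}.

\section{The case $E=\cO(d)$ on a Grassmannian}\label{grass}

In this section $M=G(k,N)$, $n=k(N-k)$, and the hypotheses of Theorem \ref{main} hold. A point of $M$ is an $N\times k$ matrix $Z$ of rank $k$ modulo $GL(k)$, and $R=R(M)=\C[Z]^{SL(k)}$.

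Write $N=n_0+rk$, where $n_0=0$ if $k\mid N$, and $3k/2\le n_0<5k/2$ otherwise. Split the rows of $Z$ into square blocks $Z_1,\dots,Z_r$ and a block $Z_0$ of $n_0$ rows. Put $\Delta_a=\det Z_a$.

If $n_0>0$, choose general $k$-dimensional subspaces $W_1,\dots,W_{sd}$ of the space $\C^{n_0}$ of linear combinations of the rows of $Z_0$. Let $D_l\in R_1$ be the determinant of a basis of $W_l$. This configuration is GIT stable, that is,
\begin{equation}\label{stable}
\sum_l\dim(F\cap W_l)<\frac{sdk}{n_0}\dim F\qquad\text{for all }0\ne F\subsetneq\C^{n_0}.
\end{equation}
Indeed, let $f=\dim F$. The condition $\dim(F\cap W_l)=b_l$ has codimension $b_l(b_l+n_0-f-k)$. If \eqref{stable} fails, then by convexity these codimensions add up to at least
$$sd\,\frac{k(n_0-k)}{n_0^2}\,f(n_0-f)\ge\frac{10}9f(n_0-f).$$
This exceeds the dimension of $G(f,n_0)$, so it cannot happen for general $W_l$.

Let $Q_j=D_{(j-1)d+1}\cdots D_{jd}$, and $Q_j=0$ if $n_0=0$. Fix an $s\times r$ matrix $(c_{ja})$ whose maximal minors are all non-zero. Define $X_*\subset M$ by
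\begin{equation}\label{eqs}
\sum_{a=1}^rc_{ja}\Delta_a^d+Q_j=0,\qquad j=1,\dots,s.
\end{equation}
It is invariant under $\Gamma=\{g\in GL(k):(\det g)^d=1\}^r$, acting on the rows of the square blocks.

Let us check that $X_*$ is a klt Fano variety. The equations $\sum_ac_{ja}y_a^d=0$ define the cone over a smooth complete intersection in $\PP^{r-1}$. It is Fano since $sd<r$, so the cone has rational singularities. So do all the fibres of $\det:\C^{k\times k}\to\C$. The total space of a flat map has rational singularities at a point if the base and the fibre do \cite{El}. Apply this at the origin to the projection of $\{\sum_a c_{ja}y_a^d+Q_j=0\}$ onto the space of matrices $Z_0$, and then to the map $y_a=\Delta_a$. By homogeneity, \eqref{eqs} defines a complete intersection with rational singularities in the space of all matrices. Thus $X_*$ is klt, and $-K_{X_*}=(N-sd)H$. No $\Delta_a$ or $D_l$ vanishes identically on it.

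\begin{prop}\label{formula}
Let $v$ be a $\Gamma$-invariant homogeneous valuation of $R(X_*)$. Number the blocks so that $t_a=v(\Delta_a)$ is non-decreasing. There is a $\Gamma$-invariant homogeneous valuation $w$ of $R$ with $w(\Delta_a)=t_a$, $w(D_l)=v(D_l)$ and
\begin{multline}\label{newformula}
(n-s+1)\,\beta(v)=\frac{(n+1)(N-sd)}{N}\,\beta(w)\\-\big((n+1)d-N\big)\sum_{j=1}^s\Big(t_j-\frac{A(w)}N\Big).
\end{multline}
If $w$ is a multiple of the degree, so is $v$.
\end{prop}

When $w$ comes from a one-parameter subgroup of $SL(N)$, we have $\beta(w)=A(w)=0$, and \eqref{newformula} has the form \eqref{adv} with $\alpha_j=dt_j$.

\begin{proof}
After a linear change the equations are $f_j=\Delta_j^d+g_j$, where $g_j$ does not involve $Z_1,\dots,Z_s$. Let the torus $\mathbb T=(\C^\times)^s$, with coordinates $u_j$, scale these $s$ blocks. The action map
$${\rm Spec}\,R(X_*)\times\mathbb T\to{\rm Spec}\,R$$
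is dominant and generically finite. Let $w$ be the restriction to $R$ of the Gauss extension of $v$ with $v(u_j)=0$. It is invariant under $\Gamma\times\mathbb T$, and $w(\varphi)=v(\varphi|_{X_*})$ for every $\mathbb T$-eigenvector $\varphi$.

The function $f_j$ pulls back to $(u_j^{kd}-1)\Delta_j^d$. The form $\omega_M$ is a $\mathbb T$-eigenform, equal to $\omega_{X_*}\wedge df_1\wedge\dots\wedge df_s$ along the cone over $X_*$. So it pulls back to a monomial in $u$ times $\prod_j\Delta_j^d\cdot\omega_{X_*}\wedge\bigwedge_jd\log u_j$. Hence
\begin{equation}\label{Aw}
A(w)=A(v)+d\sum_{j\le s}t_j .
\end{equation}

By Cauchy's formula $\C[Z_j]=\bigoplus_\lambda P_\lambda$, where $P_\lambda=S^\lambda\C^k\otimes S^\lambda\C^k$ and $P_{\lambda+(d^k)}=\Delta_j^dP_\lambda$. Let $\mathcal H\subset R$ be the sum of the components of type $(\lambda^1,\dots,\lambda^s)$ in the first $s$ blocks with $\lambda^j_k<d$ for all $j$. Then $R=\mathcal H\otimes\C[\Delta_1^d,\dots,\Delta_s^d]$ and $g_j\mathcal H\subset\mathcal H$. So restriction is an isomorphism of graded vector spaces $\mathcal H\to R(X_*)$.

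The components of $\mathcal H$ have pairwise different types for the first $s$ factors of $\Gamma$, so they are orthogonal for both $v$ and $w$. Each of them consists of $\mathbb T$-eigenvectors. Therefore $v=w$ on $\mathcal H$, which gives the last assertion.

By $\Gamma\times\mathbb T$-invariance, $R$ is isomorphic as a graded filtered vector space to $R(X_*)\otimes\C[y_1,\dots,y_s]$, where $y_j$ has degree $d$ and weight $dt_j$. Comparing total weights gives
\begin{equation}\label{Sw}
(n+1)S(w)=(n-s+1)S(v)+\sum_{j\le s}t_j .
\end{equation}
Now substitute \eqref{Aw}, \eqref{Sw} and $NS(w)=A(w)-\beta(w)$ into the definition of $\beta(v)$.
\end{proof}

The second term of \eqref{newformula} is controlled by the next lemma, proved in Section \ref{lemmata}.

\begin{lem}\label{key}
Every homogeneous valuation $w$ of $R$ satisfies
$$A(w)\ge k\sum_{a=1}^rw(\Delta_a)+\frac{n_0}{sd}\sum_{l}w(D_l)-9(k+n_0)\beta(w).$$
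\end{lem}

\begin{thm}\label{special}
We have $\beta(v)>0$ for every non-trivial $\Gamma$-invariant valuation $v$ of $\C(X_*)$. In particular $X_*$ is K-polystable.
\end{thm}

\begin{proof}
Take $w$ as in Proposition \ref{formula}. If $n_0>0$, then \eqref{eqs} gives $v(Q_j)\ge dt_1$, so $\sum_lw(D_l)\ge sd\,t_1$. Summation by parts gives
\begin{equation}\label{abel}
k\sum_at_a+n_0t_1-\frac Ns\sum_{j\le s}t_j=\sum_{j=1}^{r-1}\Big(\frac{N\min(j,s)}s-kj-n_0\Big)(t_{j+1}-t_j).
\end{equation}
All the coefficients on the right are positive, because $N/s>k+n_0$. By Lemma \ref{key},
$$\sum_{j\le s}\Big(t_j-\frac{A(w)}N\Big)\le\frac{9s(k+n_0)}N\,\beta(w).$$
Since $\beta(w)\ge0$ and $0<(n+1)d-N<(n+1)d$, formula \eqref{newformula} yields
$$(n-s+1)\beta(v)\ge\frac{n+1}N\big(N-sd-9(k+n_0)sd\big)\beta(w).$$
The coefficient is positive by our hypotheses, so $\beta(v)\ge0$.

Suppose $\beta(v)=0$. Then $\beta(w)=0$, and \eqref{newformula} gives $A(w)=\frac Ns\sum_{j\le s}t_j$. By (F2), $w$ is induced by a weighted flag in the space $\C^N$ of linear combinations of rows. This flag is $\Gamma$-invariant. So it gives the weight $t_a/k$ to all the rows of $Z_a$, and some weights, with sum $\theta$, to $\C^{n_0}$. By \eqref{stable} and \eqref{abel},
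$$A(w)=k\sum_at_a+k\theta\ \ge\ k\sum_at_a+\frac{n_0}{sd}\sum_lw(D_l)\ \ge\ \frac Ns\sum_{j\le s}t_j .$$
Equality forces all the $t_a$ to be equal, and all the weights on $\C^{n_0}$ to be $t_1/k$. Then $w$ and $v$ are multiples of the degree, a contradiction. The last assertion follows from (F1).
\end{proof}

\section{Proofs of the main lemmata}\label{lemmata}

We prove Lemma \ref{key} by deleting the rows of $Z$ one block at a time. The use of a fibration is in the spirit of \cite{Zh2,AZ}, and the determinant argument in Lemma \ref{chain} is modelled on Gieseker's \cite{Gi}. Lemma \ref{jacobi} is a quantitative barycentre condition of the kind introduced by Delcroix \cite{De}.

\begin{lem}\label{git}
Let $W,W_1,\dots,W_l$ be complex vector spaces, with norms over a valued field $K$.
\begin{itemize}
\item[(a)] If $x\in\bigotimes_jW_j^{\otimes a_j}$ is semistable for $\prod SL(W_j)$, then $w(x)\le\sum a_j\bar w(W_j)$.
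\item[(b)] Let all the spaces be irreducible modules for a reductive group, and let $\pi:\bigotimes W_j\to W$ be a non-zero equivariant map. If $w(\pi(\otimes u_j))\ge\sum w(u_j)-c$ for all $u_j$, then $\bar w(W)\ge\sum\bar w(W_j)-c$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take an invariant polynomial of degree $D>0$ not vanishing at $x$. Each of its monomials involves every basis vector of $W_j$ exactly $Da_j/\dim W_j$ times. A change of basis of $W_j$ divides its value by the same power of the determinant. Evaluating it on the coordinates of $x$ in orthogonal bases gives the inequality.

(b) If $\pi\in W\otimes\bigotimes W_j^*$ were unstable, Kempf's canonical flag \cite{Ke} would give a proper non-zero submodule of one of the factors. So (a) applies to $\pi$, and $w(\pi)\ge-c$.
\end{proof}

In particular, let $V_j=H^0(F,jL)$ with $F$ rational homogeneous and $L$ ample, and let the norms come from a valuation. Applying (b) to $V_j^{\otimes l}\to V_{jl}$ gives
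\begin{equation}\label{super}
\bar w(V_j)/j\le\bar w(V_{jl})/(jl) .
\end{equation}

\begin{lem}\label{relative}
Let $F$ be rational homogeneous with $-K_F=\iota L$. Regard the elements of $V_j=H^0(F,jL)$ as polynomials on the big cell, and let $\omega$ be the standard volume form of the cell. Let $K'$ be a function field with a volume form $\omega'$, and $w$ a valuation of $K'(F)$. Then the norm induced on $V_j\otimes K'$ satisfies
$$\bar w(V_j)\le\frac j\iota\,\big(w(\omega'\wedge\omega)-w(\omega')\big).$$
\end{lem}

\begin{proof}
By \eqref{super} we may take $j=m\iota$ and let $m\to\infty$. Let $\cO'$ be the valuation ring of $w$ in $K'$, and $\mathcal F=F\times{\rm Spec}\,\cO'$. Let $\mathcal F_0$ be the closed fibre, or the zero divisor if $\cO'=K'$. The difference on the right-hand side equals $A_{\mathcal F,\mathcal F_0}(w)+w({\rm div}\,\omega)$.

Choose an orthogonal basis which is a basis of $V_j\otimes\cO'$. It defines an $m$-basis type divisor $\mathcal D$ on $\mathcal F$, and $\bar w(V_j)=m\big(w(\mathcal D)+w({\rm div}\,\omega)\big)$. The restriction of $\mathcal D$ to the closed fibre is again of basis type. By inversion of adjunction, $\delta_mw(\mathcal D)\le A_{\mathcal F,\mathcal F_0}(w)$. We conclude by (F4), applied over the algebraic closure of the residue field.
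\end{proof}

\begin{lem}\label{jacobi}
Let $N\ge2k$. Give the simplex $0<x_1<\dots<x_k<1$ the probability density proportional to $\prod_{j<l}(x_l-x_j)^2\prod_j(1-x_j)^{N-2k}$. Then $N\,\E\sum_{j\le k}x_j=k^2$, and for $1\le p<k$,
$$pk-N\,\E\sum_{j\le p}x_j>\Big(1+\frac1{9k}\Big)p(k-p).$$
\end{lem}

\begin{proof}
Integrate by parts along the vector field $\sum_{j\le p}x_j(1-x_j)\partial_j$. There are no boundary terms, and we obtain
\begin{equation}\label{virial}
p^2-N\,\E\sum_{j\le p}x_j=2\,\E\sum_{j\le p<l}\frac{x_j(1-x_l)}{x_l-x_j}.
\end{equation}
The case $p=k$ is the first claim. For $p<k$, write the value of \eqref{virial} as $\varepsilon p(k-p)$, with $\varepsilon>0$. We must show that $\varepsilon>1/(9k)$.

Let $u$ be the average of the first $p$ variables and $u'$ that of the others. Then
$$N\,\E u=p-\varepsilon(k-p),\qquad N\,\E u'=k+p+\varepsilon p.$$
The summand in \eqref{virial} is convex in each variable separately, so
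$$\varepsilon\ge2\,\E\,\frac{u(1-u')}{u'-u}.$$
A non-negative random variable $y$ with log-concave density satisfies $\E\log y\ge\log\E y-\gamma$, where $\gamma$ is Euler's constant \cite{Bo}. This applies to $u$ and $1-u'$, since our density is log-concave. Jensen's inequality and $2e^{-2\gamma}>5/8$ now give
$$\varepsilon\ge\frac58\cdot\frac{\E u\;\E(1-u')}{\E(u'-u)}=\frac58\cdot\frac{\big(p-\varepsilon(k-p)\big)(N-k-p-\varepsilon p)}{Nk(1+\varepsilon)}.$$
We have $p(N-k-p)/N\ge p(k-p)/(2k)\ge1/4$. If $\varepsilon\le1/(9k)$, the right-hand side is therefore at least $\frac58\cdot\frac{64}{81}\cdot\frac{18}{19}\cdot\frac1{4k}>\frac1{9k}$, a contradiction.
\end{proof}

For the next lemma $N$ is arbitrary. Let $z$ be the last $h$ rows of $Z$, with $N-h\ge k$. Let $K'$ be the function field of the Grassmannian $M'=G(k,N-h)$ defined by the other rows, and $R'=R(M')$. We work in the chart where the first $k$ rows form the identity matrix, so that $\C(M)=K'(z)$. We normalize homogeneous valuations to vanish on the corresponding minor. Then $A(w)$ is the valuation of the standard volume form of the chart. We write $w'$ for the restriction of $w$ to $R'$, and $A_{\rm rel}=A(w)-A(w')$.

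\begin{lem}\label{chain}
\begin{itemize}
\item[(a)] For every $w$ we have $\beta(w)\ge\beta(w')$.
\item[(b)] Let $h=k$, and let $w$ be invariant under $GL(k)$ acting on the rows of $z$. Then
$$\beta(w)\ge\beta(w')+\frac{k\,w(\det z)-A_{\rm rel}}{9k}.$$
\end{itemize}
\end{lem}

\begin{proof}
For (a) it is enough to treat $h=1$. Write $\C[z]=\bigoplus P_\lambda$ with $P_\lambda=S^\lambda\C^k\otimes S^\lambda\C^h$. Correspondingly $R_m=\bigoplus_{\lambda_1\le m}R_{m,\lambda}$, where
$$R_{m,\lambda}=H^0\big(M',S^\lambda U(m)\big)\otimes S^\lambda\C^h\simeq S^{\lambda^c}\C^{N-h}\otimes S^\lambda\C^h .$$
Here $U$ is the tautological subbundle and $\lambda^c=(m-\lambda_k,\dots,m-\lambda_1)$. In case (b) these decompositions are orthogonal, by invariance. In case (a), $\lambda=(j)$ is the degree in $z$, and we give $R_{m,j}$ and $P_j\otimes K'$ the subquotient norms for the increasing filtration by degree. In both cases let $\Phi(\lambda)$ be the mean of the norm on $P_\lambda\otimes K'$.

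\smallskip
\emph{Reduction to the fibre.} Let $\varrho=\dim P_\lambda$. The bundle $S^\lambda U(m)$ is globally generated. So taking determinants in $P_\lambda\otimes K'$ gives a non-zero equivariant map
$$R_{m,\lambda}^{\otimes\varrho}\to R'_{\varrho(m-|\lambda|/k)}.$$
It satisfies $w(\det(u_j))\ge\sum w(u_j)-\varrho\Phi(\lambda)$. By Lemma \ref{git}(b) over $\C$ and by \eqref{super},
$$\bar w(R_{m,\lambda})\le\Phi(\lambda)+(m-|\lambda|/k)S(w').$$
Let $\E_m$ denote the average over $\lambda$ with weights $\dim R_{m,\lambda}$. By symmetry among the rows, $\E_m|\lambda|=mkh/N$. Hence
\begin{equation}\label{fibre}
NS(w)\le(N-h)S(w')+\liminf_{m\to\infty}\frac Nm\,\E_m\Phi .
\end{equation}

\emph{Proof of (a).} By the hook content formula, $g(j)=\dim R_{m,j}/\dim P_j$ is non-increasing in $j$. Lemma \ref{relative} for $\PP^k$ says that, for every $l$,
$$\sum_{j\le l}\dim P_j\cdot\Phi(j)\le\frac{A_{\rm rel}}k\sum_{j\le l}j\dim P_j .$$
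Multiply by $g(l)-g(l+1)\ge0$ and sum over $l$. We get $\E_m\Phi\le mA_{\rm rel}/N$, and (a) follows from \eqref{fibre}.

\smallskip
\emph{Proof of (b).} Put $t=w(\det z)$, $a=kt-A_{\rm rel}$ and $\ell(\lambda)=|\lambda|t/k-\Phi(\lambda)$.

The space $P_\lambda$ is spanned by the matrix coefficients $\langle\xi,z\cdot u\rangle$ of the irreducible $GL(k)$-module $V_\lambda$. By invariance, the norm on $P_\lambda\otimes K'$ is the tensor product of the trivial norm on $V_\lambda^*$ with the norm
$$u\mapsto\min_{\xi\in V_\lambda^*}w\langle\xi,z\cdot u\rangle\qquad\text{on }V_\lambda\otimes K'.$$
So the latter has mean $\Phi(\lambda)$. These norms are additive on tensor products of vectors, and equivariant maps do not decrease them. By Lemma \ref{git}(b),
\begin{equation}\label{subadd}
\ell(\nu)\le\sum_j\ell(\lambda^j)\qquad\text{whenever }V_\nu\subset\bigotimes_jV_{\lambda^j}.
\end{equation}
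Also $\ell(\lambda+(1^k))=\ell(\lambda)$, so we may regard $\lambda$ as a weight of $SL(k)$.

Let $2\rho=(2k-2,\dots,2,0)$. We claim that
\begin{equation}\label{tworho}
\ell(2j\rho)\ge ja\qquad(j\ge1).
\end{equation}
Write $z=n^-\,\mathrm{diag}\;n^+$ with $n^\mp$ lower and upper unipotent, and let $\mu_1,\dots,\mu_k$ be the leading principal minors of $z$. Put $\mu=(\mu_1\cdots\mu_{k-1})^2$. Then
$$dz=\pm\,\mu\,\mu_k\;dn^+\wedge dn^-\wedge\bigwedge_id\log\mu_i .$$
The entries of $n^-$ are ratios of minors which differ by a permutation of rows, so they have valuation zero. Therefore
$$A_{\rm rel}\ge w(\mu)+t+w(\omega'\wedge dn^+)-w(\omega').$$
By invariance, the norm on $V_\lambda\otimes K'$ can be computed with any single $\xi\ne0$. Take $\lambda=2j\rho$ and $\xi$ invariant under the lower unipotent group. The matrix coefficients are then the functions $\mu^j\varphi(n^+)$, where $\varphi$ is a section of $-jK$ on the flag variety. Lemma \ref{relative} gives $\Phi(2j\rho)\le j(A_{\rm rel}-t)$. As $|2\rho|=k(k-1)$, this is \eqref{tworho}.

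By Weyl's dimension formula, the distribution of $\lambda/m$ converges to the one in Lemma \ref{jacobi}, with the order of the variables reversed. Put
$$\Lambda=\sum_\lambda\dim R_{m,\lambda}\cdot\lambda,\qquad c=\Big(1+\frac1{9k}\Big)\frac mN\dim R_m .$$
That lemma says that, for large $m$, the weight $\Lambda$ dominates $2c\rho$. So $2c\rho$ lies in the convex hull of the Weyl orbit of $\Lambda$. For sufficiently divisible $j$, the weight $2jc\rho$ is then a sum of $j$ Weyl conjugates of $\Lambda$.

The PRV theorem \cite{Ku} states that the dominant conjugate of a sum of extremal weights of two irreducible modules occurs in their tensor product. Applying it repeatedly gives $V_{2jc\rho}\subset V_\Lambda^{\otimes j}$. By \eqref{subadd} and \eqref{tworho},
$$\dim R_m\cdot\E_m\ell\ \ge\ \ell(\Lambda)\ \ge\ \ell(2jc\rho)/j\ \ge\ ca .$$
Thus $\frac Nm\E_m\Phi\le kt-(1+\frac1{9k})a=A_{\rm rel}-\frac a{9k}$, and (b) follows from \eqref{fibre}.
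\end{proof}

\begin{lem}\label{pair}
Let $r\ge2$, and let $\Delta_1,\dots,\Delta_r$ be the determinants of $r$ disjoint blocks on $G(k,rk)$. Then every homogeneous valuation satisfies
$$A(w)\ge k\sum_aw(\Delta_a)-9k\beta(w).$$
\end{lem}

\begin{proof}
The inequality is unchanged on adding a multiple of the degree to $w$, so we may assume $w(\Delta_1)=0$. If $w$ is invariant under $GL(k)^r$, we apply Lemma \ref{chain}(b) to the blocks $Z_r,\dots,Z_2$ in turn and add the results.

With $c=k/(9k+1)$, the inequality reads
$$A(w)-c\sum_aw(\Delta_a)\ge(rk-cr)S(w).$$
This is the valuative criterion for the pair $\big(G(k,rk),c\sum{\rm div}\,\Delta_a\big)$. The pair is klt, because the $\Delta_a$ involve disjoint variables and each has log canonical threshold one. By (F1), the invariant case implies the general one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
If $n_0=0$ this is Lemma \ref{pair}. Otherwise assume $w(\Delta_1)=0$ and work in the chart $Z_1=I$. Let $A_0$ be the value of $A$ on the restriction of $w$ to the Grassmannian defined by $Z_1,\dots,Z_r$. Let $A_l$ be its value for the Grassmannian defined by $Z_1$ and $W_l$. By Lemmata \ref{pair} and \ref{chain}(a),
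\begin{equation}\label{pieces}
A_0\ge k\sum_aw(\Delta_a)-9k\beta(w),\qquad A_l\ge k\,w(D_l)-9k\beta(w).
\end{equation}

By \eqref{stable} and the Kempf-Ness theorem, the orthogonal projections onto the $W_l$ add up to a scalar for some Hermitian metric. The same then holds for the subspaces $W_l\otimes\C^k$ of $\C^{n_0}\otimes\C^k$. So the tensor product of their Pl\"ucker vectors is semistable.

Identify $\C^{n_0}\otimes\C^k$ with the span of the differentials of the entries of $Z_0$, normed over $\C(M)$, and let $dZ_0$ be their wedge product. Lemma \ref{git}(a) gives $\sum_lA_l\le\frac{sdk}{n_0}\,w(dZ_0)$. Hence
$$A(w)\ge A_0+w(dZ_0)\ge A_0+\frac{n_0}{sdk}\sum_lA_l ,$$
and we conclude by \eqref{pieces}.
\end{proof}

\section{Applications and examples}\label{examples}

\subsection{From the special member to the general one}

\begin{proof}[Proof of Theorem \ref{main}]
K-semistability follows from Theorem \ref{special} and (F3). From now on we exclude the case $k=2$, $d=1$, $s\le2$.

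By Bott's theorem, $T_M(-a)$ is acyclic for $1\le a<N-k$. Let $X$ be $X_*$ or a smooth member of the family. The Koszul complex gives $H^0(T_M|_X)=\mathfrak{sl}_N$ and $H^i(T_M|_X)=0$ for $i>0$, and we have $H^1(\cO_X(d))=0$. By the conormal sequence, the deformations of $X$ are unobstructed and are complete intersections of the same type. Moreover every vector field on $X$ comes from $\mathfrak{sl}_N$.

We claim that the reductive group ${\rm Aut}^0(X_*)$ is semisimple. A central one-parameter subgroup commutes with $SL(k)^r$. So it acts by scalars on the square blocks and preserves the span of the rows of $Z_0$, hence it commutes with $\Gamma$. If non-trivial, it would give a $\Gamma$-invariant valuation with $\beta=0$, contradicting Theorem \ref{special}.

We use two facts on linear actions of semisimple groups. The generic stabilizer is finite if the trace form exceeds the Killing form on every simple factor \cite{AVE}. If the generic stabilizer is finite, the generic orbit is closed \cite{Po}.

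The first condition holds for $SL(N)\times SL(s)$ acting on $R_d\otimes\C^s$. On $\mathfrak{sl}_s$ the ratio of the two forms is $\dim R_d/(2s)$. On $\mathfrak{sl}_N$ it is
$$\frac{s\dim R_d}{N^2-1}\cdot\frac{dk(N-k)(N+d)}{2N^2},$$
which exceeds one outside the excluded case. So the general vector has a closed orbit and a finite stabilizer. Hence the general $s$-plane in $R_d$ has finite stabilizer in $SL(N)$, and the general $X$ has finite automorphism group.

By the \'etale slice theorem for the K-moduli stack \cite{AHR,ABHX}, a small deformation of $X_*$ is K-polystable exactly when the corresponding point of ${\rm Ext}^1(\Omega_{X_*},\cO_{X_*})$ has a closed orbit under ${\rm Aut}(X_*)$. Its automorphism group is the stabilizer of that point. We have seen that the generic stabilizer is finite and that ${\rm Aut}^0(X_*)$ is semisimple. So the generic orbit is closed, and the general $X$ is K-stable.
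\end{proof}

\subsection{A globally generated bundle with $T<0$}

Let $M=\PP(\cO^{\oplus3}\oplus\cO(5))$ over $\PP^{14}$, with hyperplane class $H$ and tautological class $\xi$. Then $-K_M=10H+4\xi$ is ample. Take $s=1$ and $E=\cO(H)^{\oplus5}\oplus\cO(\xi)^{\oplus2}$, so that $(\det E)^2=K_M^{-1}$. The general zero locus is the Fano manifold $\PP(\cO\oplus\cO(5))$ over $\PP^9$.

With $L=5H+2\xi$, the number \eqref{Tprime} is a positive multiple of
$$7\,\frac{H^5\xi^2L^{10}}{10!}-5\,\frac{H^4\xi^2L^{11}}{11!}-2\,\frac{H^5\xi L^{11}}{11!}.$$
The three fractions are volumes of moment polytopes, so this expression equals
$$\int_0^2\frac{(5+5y)^9}{9!}\Big(7-5\,\frac{5+5y}{10}-2(2-y)\Big)dy=\frac12\int_0^2\frac{(5+5y)^9}{9!}(1-y)\,dy .$$
The last integral is negative because $(5+5y)^9$ is increasing. This completes the proof of Theorem \ref{sign}.

\end{document}
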